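# Current Noise at the Trap-Filling Transition: A Geometry-Independent Bound and the Critical Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current noise of a space-charge-limited semiconductor with deep traps is derived from the drift, Poisson and trapping equations. A lower bound on the relative noise is proved for any electrode shape and any three-dimensional arrangement of the traps. For $f^{-\gamma}$ trap kinetics, and as long as the traps control the space charge, the bound is optimal and grows with the current as $I^\gamma$. The rise of the noise at the *trap-filling transition* therefore needs no percolation. For a uniform film, the *noise peak* is obtained in closed form. For films with laterally distributed thresholds, the noise and current exponents obey $k+\rho=1+\gamma$, and the $1/f$ noise follows from the ohmic noise and the curvature of the $I$–$V$ curve with no adjustable parameter.

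PACS numbers: 72.70.+m, 72.20.Jv, 72.80.Le

Films of pentacene and tetracene contain few thermal carriers, so their current is supplied by the electrodes and regulated by deep traps. These traps are unevenly distributed and can evolve under bias [1]. As the voltage is raised, a film passes from an *ohmic* regime through a steep *trap-filling transition* (TFT) into the *space-charge-limited current* regime. The mean current along this sequence has been understood since the work of Lampert [2].

The fluctuations are less well understood. Carbone, Kotowska and Kotowski [3] found that the relative spectral density ${\cal S}(f)=S_I(f)/I^2$, which varies as $f^{-\gamma}$ with $\gamma\approx1$, peaks at the TFT. They described its growth by the law ${\cal S}\propto\Delta\phi^{-k}$ of percolating resistor networks [4], where $\Delta\phi$ is the distance from threshold, and obtained values of $k$ between 1.1 and 1.8. They later argued that the noise of a homogeneous film would only decrease, and that the peak cannot be inferred from the $I$–$V$ curve [5]. Subsequent models [6,7] fit the peak with a term of adjustable amplitude that is largest when half the traps are filled. Self-consistent noise theories exist for one-dimensional diodes [8–10], but we know of none that covers three-dimensional disorder or determines $k$. In this Letter, we prove that trap filling forces $f^{-\gamma}$ noise to rise in every geometry. We then calculate the peak of a uniform film and the exponent $k$ of a film with distributed thresholds.

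Consider holes flowing between an emitter and a collector of any shape, held at a fixed voltage $V$. No current crosses the other surfaces. The free carrier density is $n$, and the trap density $N({\bf r})$ is arbitrary. A trap captures at rate $cn$ and emits at rate $cn_1$, so its mean occupancy is $\theta=n/(n+n_1)$. The parameters $c$ and $n_1$ have independent distributions, the same at every point. Brackets denote averages over them, and $\langle n_1\rangle$ is finite. The steady state obeys

$$
{\bf J}=\sigma{\bf E},\quad \nabla\cdot{\bf J}=0,\quad \epsilon\nabla\cdot{\bf E}=q\eta,\quad \eta=n-n_0+N\langle\theta-\theta_0\rangle, \tag{1}
$$

where $\sigma=q\mu n$ and the subscript 0 marks equilibrium values. The mobility $\mu$ may depend on position and field, with $0<\mu\le\mu_{\max}$. As in the Mott–Gurney law, diffusion is neglected and the emitter is an ideal reservoir, at which $1/\sigma=0$ and $E=0$. We assume a stable steady state whose current lines run from emitter to collector, and treat fluctuations in linear response. We define

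$$
p=N\langle1-\theta_0\rangle,\quad n_a=\frac{\langle n_1\rangle}{\langle1-\theta_0\rangle},\quad M=\int(p+n)\,d^3r,\quad \Gamma=\frac{q^2\mu_{\max}}{\epsilon}. \tag{2}
$$

Thus $p$ is the density of traps that are empty at equilibrium, and $n_a=n_0+n_1$ for a single trap level. In the usual *trap-controlled* approximation [2], free carriers are omitted from the space charge, and $M=\int p\,d^3r$ is independent of bias.

Linearizing the trap kinetics at frequency $\omega=2\pi f$ gives

$$
\delta\eta=\chi\frac{\delta n}{n}+\zeta,\qquad \chi=n+\chi_t,\qquad \chi_t=N\Big\langle\theta(1-\theta)\,m\Big(\frac{\omega}{n+n_1}\Big)\Big\rangle, \tag{3}
$$

with $m(u)=\langle c/(c+iu)\rangle$. The source $\zeta$ is the telegraph noise of independent traps [11]. It is uncorrelated in space and has one-sided spectral density $s=-(4/\omega)\,{\rm Im}\,\chi_t$. The current density also contains an independent thermal source ${\bf j}$, with spectral density $4k_BT\sigma$ per component.

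Write $m''=-{\rm Im}\,m$. The kinetics enters our bound through

$$
\Psi(u)=\frac{m''(u)}{u\,|m(u)|^2},\qquad \frac1{\bar\Psi(u)}=\int_0^1\frac{dz}{\Psi(uz)}. \tag{4}
$$

By *$f^{-\gamma}$ kinetics* we mean the limit of a broad distribution of $c$ with density proportional to $c^{-\gamma}$, $0<\gamma\le1$. In this limit $m$ tends to a real constant $m_0$ and $m''\propto u^{1-\gamma}$, so that

$$
\Psi=b\,u^{-\gamma},\qquad \bar\Psi=(1+\gamma)\Psi. \tag{5}
$$

For $\gamma<1$ the limit is $u\ll c_{\max}$, and $m_0=1$. For $\gamma=1$ it is McWhorter's model [12] with $D=\ln(c_{\max}/c_{\min})\gg1$, and $b=\pi/(2Dm_0^2)$.

We first state the three results and then derive them.

(I) *Any geometry.* For every trap arrangement, kinetics, bias and frequency,

$$
\frac1{{\cal S}(f)}\le\frac{n_aM}{4\bar\Psi(\omega\Gamma M/I)}+\frac{IV_f}{k_BT}. \tag{6}
$$

Here $V_f$ is the largest value, over the current lines, of $\int|n/\chi|^2E\,d\ell$. It measures the voltage dropped where free carriers dominate the screening. In the trap-controlled approximation the last term is absent, and the bound applies to the trapping noise alone. For $f^{-\gamma}$ kinetics it becomes

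$$
{\cal S}(f)\ge\frac{4(1+\gamma)\,b}{n_aM}\Big(\frac{I}{\omega\Gamma M}\Big)^{\gamma}. \tag{7}
$$

The coefficient $4(1+\gamma)$ cannot be increased. The spatial arrangement of the traps enters only through their number, so no arrangement avoids the rise of the noise with current.

(II) *Uniform film.* In this result and the next, $\mu$ is constant, there is a single trap level with $p\gg n_a$, and ${\cal S}$ denotes the trapping noise. Take a film of area $A$ and thickness $L$. In the ohmic regime, with $|\chi_t|\gg n_0$,

$$
{\cal S}_\Omega=\frac{4\Psi(\omega/n_a)}{n_0M}. \tag{8}
$$

To describe the TFT, let $\nu$ be the free carrier density at the collector, and set

$$
h=\frac{n_a}{\nu},\quad w=\frac{\nu}{p},\quad u=\frac\omega\nu,\quad \Lambda=\ln\frac1w-2,\quad V_T=\frac{qpL^2}{2\epsilon}.
$$

In the window $n_a\ll\nu\ll p$,

$$
\frac V{V_T}\simeq1-\frac h3+2w(\Lambda+1),\qquad I\simeq\frac{2q\mu\nu AV}{L}, \tag{9}
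$$

$$
{\cal S}\simeq\frac4{n_aM}\,\frac{u^{-1}\int_0^1z(1-z)^2\,m''(uz)\,dz}{\big|\int_0^1z(1-z)\,m(uz)\,dz+w\Lambda/h\big|^2}. \tag{10}
$$

For any kinetics, the relative error of Eq. (10) is $O(e)$, where $e=(h+w\Lambda)(1+\kappa)\ll1$ and $\kappa=\omega\epsilon/(q\mu\nu)$. For $f^{-\gamma}$ kinetics,

$$
\frac{\cal S}{{\cal S}_\Omega}\simeq\frac{\theta_0C_\gamma(\nu/n_a)^\gamma}{(1+X)^2},\quad X=\frac{6\Lambda\nu^2}{m_0n_ap},\quad C_\gamma=\frac{72}{(3-\gamma)(4-\gamma)(5-\gamma)}. \tag{11}
$$

On the rising side, $X\ll1$, this gives ${\cal S}\propto(V_T-V)^{-\gamma}$. The maximum lies at $X\simeq\gamma/(4-\gamma)$ and has height

$$
\frac{{\cal S}_{\max}}{{\cal S}_\Omega}\simeq\theta_0C_\gamma\Big(1-\frac\gamma4\Big)^2\Big[\frac{\gamma m_0}{6(4-\gamma)\Lambda}\,\frac p{n_a}\Big]^{\gamma/2}, \tag{12}
$$

with $\Lambda$ evaluated at the peak.

(III) *Distributed thresholds.* Let $p$ and $L$ vary along the film slowly on the scale of the thickness, so that the film consists of columns in parallel. Suppose that all columns are trap-controlled, with $0<1-V/V_T\ll1$ and $e\ll1$, and have $f^{-\gamma}$ kinetics. Let $V_c$ be the lowest threshold, and let $\asymp$ mean equality up to bounded factors. If $I\asymp(V_c-V)^{-\rho}$ with $\rho>0$, then

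$$
{\cal S}\asymp(V_c-V)^{-k},\qquad k+\rho=1+\gamma. \tag{13}
$$

The possible exponents fill the interval $\gamma\le k<1+\gamma$. Moreover, for $\gamma=1$ and *any* distribution of thresholds in this window,

$$
S_I(f)\simeq{\cal S}_\Omega(f)\,\frac{V^3}{3R_\Omega}\,\frac{d^2I}{dV^2}, \tag{14}
$$

where $R_\Omega$ and ${\cal S}_\Omega$ are the ohmic resistance and relative noise of the same film.

To prove (I), write the response to the sources as $\delta I=\int(K\zeta+{\bf H}\cdot{\bf j})\,d^3r$. The noise is then $S_I=\int(s|K|^2+4k_BT\sigma|{\bf H}|^2)\,d^3r$. For any prescribed sources, the Cauchy–Schwarz inequality gives

$$
|\delta I|^2\le S_I\int\Big(\frac{|\zeta|^2}{s}+\frac{|{\bf j}|^2}{4k_BT\sigma}\Big)d^3r. \tag{15}
$$

This is a fluctuation-response inequality in the sense of Ref. [13]. The kernels $K$ and ${\bf H}$ of a disordered sample are unknown, but the response to one family of sources can be found exactly.

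Let $a({\bf r})$ be real and constant along each current line, and take

$$
\zeta=-a\chi_t,\qquad {\bf j}=a\,\frac n\chi\,{\bf J}. \tag{16}
$$

The solution is $\delta{\bf E}=0$ and $\delta n/n=a\chi_t/\chi$. Indeed, Eq. (3) gives $\delta\eta=0$, so Poisson's equation and the electrode conditions hold and no displacement current flows. The conduction current changes by ${\bf J}\,\delta n/n+{\bf j}=a{\bf J}$, which has no divergence. Hence, at every frequency, $\delta I=\int a\,dI$, where $dI$ is the current in an elementary flow tube.

The volume element in a tube is $dI\,d\ell/J$. The integral in Eq. (15) is therefore $\int a^2{\cal C}\,dI$, with

$$
{\cal C}=\int\frac{|\chi_t|^2}{s}\frac{d\ell}{J}+\frac1{4k_BT}\int\Big|\frac n\chi\Big|^2E\,d\ell. \tag{17}
$$

Choosing $a=1/{\cal C}$, as a limit of bounded truncations if necessary, we obtain

$$
S_I\ge\int\frac{dI}{\cal C}. \tag{18}
$$

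In the trap-controlled approximation $\chi=\chi_t$. We then take ${\bf j}=0$, and the second term of Eq. (17) is absent.

To estimate ${\cal C}$ we need some properties of $\Psi$. A Stieltjes function of $x>0$ has the form $\beta+\int_{[0,\infty)}d\lambda(t)/(x+t)$. A complete Bernstein function has the form $\alpha+\beta x+\int_{(0,\infty)}x\,d\lambda(t)/(x+t)$. In both, the constants and the measure are nonnegative. A nonzero function belongs to one class exactly when its reciprocal belongs to the other, and both classes are closed under positive combinations and pointwise limits [14].

Since $\langle c/(c+x)\rangle$ is a Stieltjes function, its reciprocal has the second form. Taking the imaginary part at $x=iu$ gives

$$
\Psi(u)=\beta+\int\frac{t\,d\lambda(t)}{t^2+u^2}.
$$

Thus $\Psi$ is nonincreasing and is a Stieltjes function of $u^2$. By Eq. (4) and the closure properties, so is $\bar\Psi$. Consequently $G(\nu)=\nu^2\bar\Psi(\omega/\nu)$ is a positive superposition of functions $\nu^4$ and $\nu^4/(\nu^2+t)$ with $t\ge0$. The latter have second derivative $2+t^2(6\nu^2-2t)/(\nu^2+t)^3\ge0$, and all have logarithmic derivative between 2 and 4. Therefore

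$$
G\ \text{is convex},\qquad 2G\le\nu G'\le4G. \tag{19}
$$

Next, the Cauchy–Schwarz inequality for the average over trap levels, together with $\theta(1-\theta)(n+n_1)=\theta n_1$, gives

$$
\frac{|\chi_t|^2}{s}\le\frac N4\Big\langle\frac{\theta n_1}{\Psi(\omega/(n+n_1))}\Big\rangle\le\frac{n_a\,(p+n)}{4\Psi(\omega/n)}. \tag{20}
$$

Along a current line, Eq. (1) implies $d(\epsilon/\sigma)/d\ell=q\eta/J$. This is the analogue, with traps, of the charge-drift formula of corona theory [15]. Since $\eta\le p+n$ and $1/\sigma$ vanishes at the emitter,

$$
\frac1n\le y(\ell)\equiv\Gamma\int_0^\ell(p+n)\frac{d\ell'}{J}.
$$

Denote the value of $y$ at the collector by $1/\nu$. Then $dI=\Gamma\nu\,dM$, where $dM$ is the part of $M$ in the tube. We insert Eq. (20) in Eq. (17), use $\Psi(\omega/n)\ge\Psi(\omega y)$, and integrate over $y$:

$$
{\cal C}\le\frac{n_a}{4\Gamma}\int_0^{1/\nu}\frac{dy}{\Psi(\omega y)}+\frac{V_f}{4k_BT}=\frac{n_a\nu}{4\Gamma G(\nu)}+\frac{V_f}{4k_BT}. \tag{21}
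$$

The shape of the tube and the positions of its traps have dropped out of the first term.

It remains to sum over tubes. Any volume carrying no current is assigned $\nu=0$. The mean of $\nu$ with weight $dM/M$ is $\bar\nu=I/(\Gamma M)$. Let $G_1$ be the tangent to $G$ at $\bar\nu$. By Eq. (19), $G_1(\nu)\le G(\nu)$ and $G_1(\nu)\le\nu G'(\bar\nu)\le4\nu G(\bar\nu)/\bar\nu$. Where $G_1>0$, Eq. (21) thus yields

$$
\frac\nu{\cal C}\ge G_1(\nu)\Big[\frac{n_a}{4\Gamma}+\frac{G(\bar\nu)V_f}{\bar\nu k_BT}\Big]^{-1}.
$$

Elsewhere this inequality is trivial. Integrating against $\Gamma\,dM$, and using $\int G_1\,dM=MG(\bar\nu)$ and Eq. (18), proves Eq. (6). Equation (7) follows from Eq. (5). Its optimality is shown below.

To derive (II), we use the planar transfer-impedance method [8,9]. After averaging over the area, the total current $\delta I/A=(\sigma+i\omega\epsilon)\delta E+J\delta n/n$ is independent of $x$. Poisson's equation and Eq. (3) give

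$$
\frac{d\,\delta E}{dx}+g\,\delta E=\frac q\epsilon\Big(\chi\frac{\delta I}I+\zeta\Big),\qquad g=\frac{q\chi(\sigma+i\omega\epsilon)}{\epsilon J}.
$$

The conditions $\delta E(0)=0$ and $\int\delta E\,dx=0$ lead to $\delta I/I=-\int U\zeta\,dx/\int U\chi\,dx$, and hence to

$$
{\cal S}=\frac{\int|U|^2s\,dx}{A\,|\int U\chi\,dx|^2},\qquad U(x)=\int_x^L\exp\Big(-\int_x^{x'}g\Big)dx'. \tag{22}
$$

As $V\to0$, we have $n\to n_0$ and $gU\to1$ outside boundary layers of vanishing width. Then ${\cal S}\to s/(AL|\chi|^2)$, which is Eq. (8).

In the TFT window, use the variable $z=E/E(L)=\nu/n$. For a single level, $\eta=p+n-n_0-pn_a/(n+n_1)$, so that

$$
\eta=p\Big(1+\frac wz\Big)[1+O(hz)],\qquad dx=\frac{\epsilon E(L)}{q\eta}\,dz. \tag{23}
$$

To first order in $h$ and $w$,

$$
\int_0^1\frac p\eta\,dz=1+\frac h2-w\ln\frac1w,\qquad \int_0^1\frac{p}{\eta}\,z\,dz=\frac12+\frac h3-w.
$$

The ratio $V/V_T$ is twice the second integral divided by the square of the first. This gives Eq. (9), the expansion of Lampert's characteristic [2] near the trap-filled limit.

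Differentiating the definition of $m$ shows that $|d\ln m/d\ln u|\le1$ and $|d\ln m''/d\ln u|\le1$. With relative error $O(h)$, we therefore have

$$
\chi_t=phz\,m(uz),\qquad s=\frac4\omega\,phz\,m''(uz). \tag{24}
$$

Furthermore, $g\,dx=(\chi/\eta)(1+i\kappa z)\,dz/z$. By Eqs. (23) and (24), this equals $w\,dz/[z(z+w)]$ plus a remainder whose absolute integral is $O(e)$. Integrating twice gives

$$
U=L\,\frac{z(1-z)}{z+w}\,[1+O(e)].
$$

The free-carrier part of $\int U\chi\,dx$ is then $pL^2w$ times

$$
\int_0^1\frac{z(1-z)}{(z+w)^2}\,dz=(1+2w)\ln\Big(1+\frac1w\Big)-2=\Lambda\,[1+O(w)].
$$

All the remaining values of $\chi$ lie in one quadrant of the complex plane, so no cancellation amplifies the errors. The ratios $|m(uz)/m(u)|$ and $m''(uz)/m''(u)$ lie between $z$ and $1/z$. Hence replacing $z/(z+w)$ by 1 in the trap integrals costs a relative error $O(w\Lambda)$. Substitution in Eq. (22), with $\omega h=un_a$, proves Eq. (10).

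For $f^{-\gamma}$ kinetics, $\int_0^1z^{2-\gamma}(1-z)^2dz=C_\gamma/36$ and $\int_0^1z(1-z)\,dz=1/6$, which give Eq. (11). The maximum satisfies

$$
\gamma=\frac{4X}{1+X}\Big(1-\frac1{2\Lambda}\Big),
$$

and Eq. (12) follows for large $\Lambda$. At the maximum, both $h$ and $w\Lambda$ are of order $(\Lambda n_a/p)^{1/2}$. The peak therefore lies inside the window of validity as $p/n_a\to\infty$.

This calculation also identifies the mechanism. A fluctuation of trapped charge is screened by the traps that are still empty. As they run out, restoring the charge requires a growing relative change of $n$, and hence of $I$. The growth stops when free carriers take over the screening. Only a fraction $h/2\ll1$ of the initially empty traps is then left, so the peak occurs at almost complete filling.

The optimality of Eq. (7) follows from the same formulas. Let $p$ depend on $x$ in a trap-controlled film. As $h\to0$, we have $U=L-x(z)$ and $\nu=\bar\nu$ to leading order, and Eqs. (22)–(24) give

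$$
{\cal S}=\frac{4\Psi(u)}{n_aM}\,\frac{\int_0^1U^2z^{2-\gamma}\,dz}{\big(\int_0^1Uz\,dz\big)^2}. \tag{25}
$$

By choosing $p(x)$, one can make $U(z)$ proportional to any smooth function with negative slope that vanishes at $z=1$. Such functions approximate $z^{\gamma-1}$ in mean square with weight $z^{2-\gamma}$. The last ratio then tends to $1+\gamma$, as claimed. The uniform film itself exceeds the bound only by the factor $C_\gamma/(1+\gamma)$, which is $3/2$ for $1/f$ noise.

To derive (III), set $\Delta=1-V/V_T\simeq h/3$ and $\sigma_a=q\mu n_a$. By Eqs. (9)–(11), a column of area $dA$ contributes

$$
dI\simeq\frac{2\sigma_aV}{3L\Delta}\,dA,\qquad dS_I\simeq\Big(\frac{2\sigma_aV}{3L\Delta}\Big)^2\frac{4C_\gamma b}{n_apL}\Big(\frac{n_a}{3\omega\Delta}\Big)^\gamma dA. \tag{26}
$$

At fixed voltage the columns are independent, so these contributions add. Put $v=V_c-V$, $\xi=V_T-V_c\ge0$ and $F_j(v)=\int(v+\xi)^{-j}dA$. With $L$ bounded above and away from zero, $I\asymp F_1$ and $S_I\asymp F_{2+\gamma}$.

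Suppose $F_1\asymp v^{-\rho}$ with $\rho>0$. The upper bound $F_{2+\gamma}\le v^{-1-\gamma}F_1$ is immediate. For the lower bound, a sufficiently large fixed $B$ gives, at small $v$,

$$
{\rm const}\cdot v^{-\rho}\le F_1(v)-F_1(Bv)\le(B-1)\,vF_2(v).
$$

Hölder's inequality then yields $F_{2+\gamma}\ge F_2^{1+\gamma}/F_1^\gamma\ge{\rm const}\cdot v^{-\rho-1-\gamma}$. Dividing by $I^2$ proves Eq. (13).

Since $F_1\le A/v$, we have $\rho\le1$, with equality for a uniform film. Every $0<\rho<1$ is obtained when the area with $\xi<t$ grows as $t^{1-\rho}$. In particular, a threshold with quadratic minima along lines, such as broad grain boundaries, gives $\rho=1/2$ and $k=\gamma+1/2$. Isolated quadratic minima give the limiting case $I\asymp\ln(V_c/v)$ and ${\cal S}\asymp v^{-1-\gamma}/\ln^2(V_c/v)$. These laws hold until free carriers matter in the weakest columns, or until the region carrying the current becomes as narrow as $L$.

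Finally, let $\gamma=1$. In a trap-controlled column, $V$ and $E(L)$ are analytic in $h$ at $h=0$, and $dV/dh\ne0$. The current thus has a simple pole at $V_T$, and the first of Eqs. (26) may be differentiated twice. With $pL\simeq2\epsilon V/(qL)$, Eq. (26) becomes

$$
dS_I\simeq\frac{2bq\sigma_a}{3\omega\epsilon}\,V^2\frac{d^2(dI)}{dV^2}. \tag{27}
$$

The coefficient depends on neither $p$ nor $L$, so the relation holds for the whole film. In the ohmic regime a column has conductance $\theta_0\sigma_a\,dA/L$ and, by Eq. (8), relative noise $4b/(\omega\theta_0pL\,dA)$. Adding the columns gives ${\cal S}_\Omega/R_\Omega\simeq2bq\sigma_a/(\omega\epsilon V_c)$. Since $V\simeq V_c$, this turns Eq. (27) into Eq. (14).

Published parameters for the tetracene sample of Ref. [3] allow a rough comparison. They are $A=0.1\ {\rm cm^2}$, $L=0.65\ \mu$m, relative permittivity 3.5, $R_\Omega=3\times10^{11}\,\Omega$ and $V_T\approx1.6$ V [5,6], so that $M\approx10^{10}$. The lifetime range $10^{-6}$–$10^2$ s adopted in Ref. [7] corresponds to $b\approx0.35$ at 20 Hz. For $\theta_0\approx1$, Eq. (8) gives $f{\cal S}_\Omega\approx2\times10^{-11}$, against the fitted value $3.6\times10^{-11}$ [7].

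For $\gamma=1$, Eq. (7) reads ${\cal S}/{\cal S}_\Omega\ge\theta_0^2IR_\Omega/V_T$. This is about 20 at $I\approx10^{-10}$ A, while the reported maximum [6] is about 40 times the ohmic level. The range $1\le k<2$ also contains the values 1.1–1.8, provided that $\Delta\phi$ is proportional to $V_c-V$. These are checks of order of magnitude only: the sample is not in the regime $e\ll1$, and diffusion rounds a transition that occurs at such low voltage.

In conclusion, within the drift model we have obtained: (i) an optimal lower bound on the trapping noise, valid in any geometry and growing as $I^\gamma$ during trap filling; (ii) the shape, position and height of the noise peak of a uniform film; (iii) the relation $k+\rho=1+\gamma$ and the curvature law, Eq. (14), for films with distributed thresholds. A noise peak is therefore not by itself evidence of percolation. Independent sources, such as the mobility noise that gives a $1/V$ tail at high bias [10], add to the noise and leave the bound intact. Two problems remain open: (1) the inclusion of diffusion, and (2) the value of $k$ when the lateral disorder varies on the scale of the thickness, where only result (I) applies.
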